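# A short proof of the self-overlapping decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fasy, Karakoç and Wenk showed that every normal plane curve has a minimum-area nullhomotopy that contracts self-overlapping subcurves one after another. We give a short proof that uses one cut-and-paste operation and one extremal choice. The proof also gives the existence of a minimum and a pointwise form of the theorem.

## 1. Previous work and what is new

The theorem is due to Fasy, Karakoç and Wenk [FKW, Theorem 20]. They start from a minimum homotopy supplied by the solution of Plateau's problem, write it as a sequence of Reidemeister-type moves, and remove the unwanted moves by case analysis. The key step, their Lemma 18, is only sketched there. The theorem is also credited to Karakoç's thesis [K], which I have not seen.

I know of no other proof. Evans and Wenk [EW] and Chang, Fasy, McCoy, Millman and Wenk [CFMMW] use the theorem as a black box. Nie [N] and Caroccia and Scala [CS] express the minimum area in terms of words in a free group. Buchbinder, Kou, Krishnamoorthy and Vixie [BKKV] treat the existence of minimizers variationally. These last three papers do not produce a decomposition into immersed disks.

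The proof below does not modify a homotopy move by move. It records only how often the homotopy covers each face of the curve, and glues that many copies of the faces together. The new point is Lemma 3: **a gluing with the fewest faces and lexicographically largest boundary degrees is already a union of immersed disks.** Parts (a) and (c) of the theorem below go beyond the statement in [FKW].

The tools are classical, and I prove what I need about them. Lemma 1 combines the regular-value argument of [N, CS] with van Kampen's construction [vK]. The cut-and-paste operation is the diamond move of Collins and Huebschmann [CH]. Moving branch points by cutting and regluing is familiar from Osserman [O], and cutting a branched disk along the curve itself goes back to Titus [T]. Otherwise the proof uses only Sard's theorem and elementary plane topology.

## 2. Definitions and statement

A *normal curve* $C$ is a piecewise regular closed plane curve with finitely many self-intersections, all of them transverse double points (*crossings*). Its base point $p_0$ is not a crossing.

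A *nullhomotopy* of $C$ is a piecewise differentiable map $H:[0,1]^2\to\mathbb R^2$ that equals $C$ on one side of the square and $p_0$ on the other three. Let $E_H(x)$ be the number of components of $H^{-1}(x)$, and put
$$\operatorname{Area}(H)=\int_{\mathbb R^2}E_H(x)\,dx .$$
A nullhomotopy of least area is called *minimum*.

**Decompositions.** A closed curve is *self-overlapping* if it is the boundary curve, in either orientation, of an immersion $F:D\to\mathbb R^2$ of a closed disk. Corners are allowed; rounding them off gives the smooth approximations used in [FKW]. For a piecewise regular curve it suffices that $F$ be continuous and locally injective, since we can pull back the smooth structure of the plane.

Put $C_0=C$. For $i=1,\dots,r-1$, let $\gamma_i$ be the subloop of $C_{i-1}$ between its two passages through some crossing, called the *root* of $\gamma_i$. Delete $\gamma_i$ to obtain $C_i$. Finally let $\gamma_r=C_{r-1}$, with root $p_0$. If every $\gamma_i$ is self-overlapping, then $\Gamma=(\gamma_1,\dots,\gamma_r)$ is a *decomposition* of $C$.

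The *induced homotopy* $H_\Gamma$ contracts $\gamma_1,\dots,\gamma_r$ in turn across their immersed disks $F_i:D_i\to\mathbb R^2$. Explicitly, identify $D_i$ piecewise smoothly with a triangle that has the root as a vertex. Shrink the triangle to that vertex by homotheties, and follow the image of its boundary under $F_i$. Each interior point of $D_i$ is passed once, so for $x$ not on $C$,
$$E_{H_\Gamma}(x)=\sum_i \#F_i^{-1}(x)=\sum_i|\operatorname{wn}(x,\gamma_i)|. \tag{1}$$
Here $\operatorname{wn}$ is the winding number. The second equality holds because the local degrees of $F_i$ are all $+1$ or all $-1$.

**Well-behaved homotopies.** As in [FKW], a homotopy is taken in general position when we speak of its moves. For $H_\Gamma$, this means choosing the identifications with triangles generically.

- A $\mathrm I_a$-move contracts a simple subloop to its root, which is then called an *anchor*. A $\mathrm I_b$-move creates a loop.
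- The $\mathrm{II}_a$- and $\mathrm{II}_b$-moves destroy and create bigons, and a $\mathrm{III}$-move inverts a triangle.

A homotopy is *well-behaved* if it has no $\mathrm I_b$-move and no crossing created by a $\mathrm{II}_b$-move becomes an anchor.

**Theorem.** *Let $C$ be a normal curve.*

**(a)** *For every nullhomotopy $H$ of $C$ there is a decomposition $\Gamma$ with $E_{H_\Gamma}\le E_H$ almost everywhere.*

**(b)** *There is a decomposition $\Gamma$ for which $H_\Gamma$ is minimum and well-behaved. In particular, any minimum homotopy can be replaced by a well-behaved one.*

**(c)** *If $p_0$ borders the unbounded face, then $\Gamma$ in (a) and (b) can be chosen so that every $\mathrm I_a$-move of $H_\Gamma$ contracts an empty monogon.*

Part (b) contains both assertions of [FKW, Theorem 20]. In [FKW] the loop of a $\mathrm I_a$-move need not be empty: see their Observation 9 and the proof of their Lemma 16, which contracts the outer loop of a limaçon. Part (b) follows this usage. Part (c) shows that, for a base point on the unbounded face, the theorem also holds for the narrower notion of a $\mathrm I_a$-move.

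## 3. Diagrams and switches

Regard $C$ as a connected directed plane graph $G$. Its vertices are the crossings, $p_0$, and enough further points that no edge is a loop. The curve traverses each edge once.

Each bounded face $f$ is an open disk with a boundary walk $\partial f$. The faces on the two sides of an edge are different, since their winding numbers differ by one. Hence $\partial f$ uses no edge twice.

A *diagram* for a closed walk $W$ in $G$ is a sphere made by gluing the sides of finitely many polygons in pairs. Its edges are directed and are labelled by edges of $G$, subject to two conditions:

- One polygon, the *cap*, reads $W$ along its boundary.
- Every other polygon, a *tile*, is a copy of a bounded face $f$ and reads $\partial f$ in one direction or the other. We say it lies *over* $f$.

Let $\pi$ be the map that sends each edge onto its label and each tile onto its face.

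Two distinct edges are *twins* if they have the same label and a common endpoint $v$. Since $G$ has no loops, they both leave $v$ or both enter $v$, and their other endpoints $w,w'$ differ from $v$.

To **switch** the twins, cut the sphere along both of them. This splits $v$ into two vertices $v',v''$, one on each bank of the cut. Each bank consists of two equally labelled sides. Glue these two sides to each other.

```
                          v'                 v'
                         /  \                |
  w --- v --- w'   ->   w    w'    ->      w = w'
                         \  /                |
                          v''                v''
```

There are two cases.

1. If $w\ne w'$, we have opened a quadrilateral hole and closed it the other way. The result is a sphere in which **$v$ has split, $w$ and $w'$ have merged, and no other vertex has changed.**
2. If $w=w'$, we have cut along a simple closed curve and closed each half into a sphere. We discard the sphere without the cap, so **the number of tiles drops.**

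In both cases the result is again a diagram for $W$.

**Lemma 1.** *For every nullhomotopy $H$ of $C$ there is a diagram for $C$ in which the number of tiles over each bounded face $f$ is at most $E_H(x)$ for almost every $x\in f$.*

*Proof.* By Sard's theorem, almost every $x$ is a regular value: $H^{-1}(x)$ is a finite set of interior points, at each of which $H$ has an invertible derivative. In each bounded face $f$ choose a regular value $x_f$ with the fewest preimages, say $n_f$. Then $n_f\le E_H$ almost everywhere on $f$. Let $X$ be the set of these points $x_f$.

In the square punctured at $H^{-1}(X)$, the boundary is homotopic to a product of conjugates of small circles, one around each puncture. The map $H$ sends each circle to a small loop that winds $\pm1$ times around the corresponding $x_f$. Since $\mathbb R^2\setminus X$ deformation retracts onto $G$, the curve $C$ is homotopic in $G$, with base point fixed, to a walk
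$$W=\prod_l u_l\,(\partial f_l)^{\pm1}\,u_l^{-1},$$
in which each face $f$ occurs $n_f$ times among the $f_l$.

On a sphere, draw a bouquet of lollipops, in order, with stems labelled $u_l$ and with tiles over $f_l$ as heads. Taking the complement as the cap gives a diagram for $W$.

The walk $C$ never backtracks, so it is obtained from $W$ by repeatedly cancelling consecutive inverse edges. Each cancellation can be carried out in the diagram. If the two consecutive sides of the cap are not already glued to each other, they lie on twins and form one bank, so a switch glues them. They now form a dangling edge, which we erase. No step adds a tile. ∎

## 4. The extremal diagram

Fix $H$ and a diagram given by Lemma 1. Consider the finitely many diagrams for $C$ that can be built from a subset of its tiles, and call those with the fewest tiles *minimal*. Every switch in a minimal diagram falls under case 1 and gives another minimal diagram.

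Edges and vertices on the cap are called *boundary* edges and vertices. The others are *interior*. There is exactly one boundary edge with each label, and it has a tile on its other side.

**Lemma 2 (no folds).** *In a minimal diagram, two tiles over the same face never share an edge.*

*Proof.* Suppose that $T$ and $T'$ do. Call a side of $T$ *matched* if it is glued to its copy in $T'$. The sides of $T$ have distinct labels, so the shared edge gives a matched side.

If some side is unmatched, choose an unmatched side $s$ next to a matched one. Then $s$ and its copy in $T'$ lie on twins and form one bank. A switch matches them and preserves all earlier matches.

Repeating this, we reach a minimal diagram in which every side of $T$ is matched. Then $T\cup T'$ is the whole sphere, which leaves no room for the cap. ∎

Thus the two tiles at an interior edge map to opposite sides of its label. Consequently, as we go from tile to tile around a vertex $v$, the image keeps turning in one direction around $\pi(v)$. If $v$ is interior, the image makes some number $d(v)\ge1$ of full turns, and each edge of $G$ at $\pi(v)$ labels exactly $d(v)$ edges at $v$.

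Number the edges of $G$ as $e_1,\dots,e_m$, in cyclic order along $C$, so that $e_m$ borders the unbounded face. If $p_0$ borders that face, let $e_1$ start at $p_0$. Let $b_j$ be the boundary edge labelled $e_j$, and let $v_j$ be its tail. Only one bounded face borders $e_m$, so Lemma 2 gives:
$$\text{in a minimal diagram, } b_m \text{ is the only edge labelled } e_m. \tag{2}$$

Call a minimal diagram *extremal* if
$$(\deg v_m,\ \deg v_{m-1},\ \dots,\ \deg v_1)$$
is lexicographically largest among minimal diagrams. The idea is that a switch pushes a branch point one edge forward along $C$, while (2) prevents it from passing $e_m$.

**Lemma 3 (no branching).** *Every extremal diagram has the following properties.*

*(i) Let $v$ be a boundary vertex, and let $k$ be the largest index with $v_k=v$. Then $b_k$ is the only edge at $v$ labelled $e_k$.*

*(ii) Every interior vertex $v$ has $d(v)=1$.*

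*Proof.* (i) Suppose $b_k$ has a twin at $v$. Then $k<m$ by (2). Switch the twins. The only vertex that splits is $v$, which is none of $v_{k+1},\dots,v_m$. The head $v_{k+1}$ of $b_k$ merges with another vertex. So $\deg v_{k+1}$ increases, and no $\deg v_j$ with $j>k$ decreases. This contradicts extremality.

(ii) Suppose not. Choose an extremal diagram, an interior vertex $v$ with $d(v)\ge2$, and an edge $e_j$ leaving $\pi(v)$, with $j$ as large as possible over all such choices. Two edges labelled $e_j$ leave $v$, so $j<m$ by (2). Switch them.

No boundary vertex splits, so no boundary degree decreases. By extremality, none increases either. Hence the two merged heads are interior, and the new diagram is again extremal.

The merged vertex $w$ is interior and has two edges labelled $e_j$, so $d(w)\ge2$. But $e_{j+1}$ leaves $\pi(w)$, contradicting the choice of $j$. ∎

## 5. Proof of the theorem

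**(a)** Take an extremal diagram. Walk once around the cap, starting at the boundary vertex over $p_0$. Whenever the walk returns to a vertex of its unerased part, erase the simple cycle just closed. This partitions the boundary edges into simple cycles $Z_1,\dots,Z_r$, the last of which closes at the starting vertex. Every other cycle closes over a crossing. So the curves $\gamma_i=\pi(Z_i)$ arise from $C$ by successive deletion of subloops, as in Section 2.

By the Jordan–Schoenflies theorem, $Z_i$ bounds a closed disk $D_i$ that misses the interior of the cap. This disk is a union of tiles, and its interior is a component of the complement of the closed cap. Different cycles bound different components, so no tile lies in two of the disks.

We claim that $\pi|_{D_i}$ is locally injective. Away from the vertices this follows from Lemma 2, and at interior vertices from Lemma 3(ii).

At a vertex $v$ of $Z_i$, the tiles of $D_i$ form a fan between two edges of $Z_i$. These edges have different labels, so the image of the fan does not make exactly one full turn. If it made more than one, every edge of $G$ at $\pi(v)$ would label an edge strictly inside the fan. Such edges are interior, so this contradicts Lemma 3(i). The image therefore makes less than one full turn, which proves the claim.

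Hence each $\gamma_i$ is self-overlapping, and $\Gamma=(\gamma_1,\dots,\gamma_r)$ is a decomposition. By (1), the value of $E_{H_\Gamma}$ on a face is at most the number of tiles over that face. By Lemma 1, this is at most $E_H$ almost everywhere.

**(b)** The curve $C$ has a nullhomotopy, for instance the straight-line one, so by (a) it has a decomposition. It has only finitely many decompositions, and by (1) the area of $H_\Gamma$ depends only on $\Gamma$. Choose $\Gamma$ to minimize this area. By (a), $H_\Gamma$ is minimum.

It remains to check that every $H_\Gamma$ is well-behaved. Consider the contraction of $\gamma_i$. The birth or death of a loop requires arbitrarily short closed subarcs. By compactness, $F_i$ is injective on all sufficiently small sets, and the boundaries of the shrinking triangles are embedded. Near the root, and along the rest of $C_{i-1}$, the strands stay in place. So no loop is born or dies before the triangle collapses.

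Once the triangle is small, its boundary maps to a simple loop, and its collapse is one $\mathrm I_a$-move at the root. That root is either $p_0$ or an original crossing of $C$ whose two strands have stayed in place until then. Thus there is no $\mathrm I_b$-move, and no anchor was created by a $\mathrm{II}_b$-move.

**(c)** Now $e_1$ starts at $p_0$. In the proof of (a), a cycle $Z_i$ with $i<r$ closes at a vertex $v=v_j=v_k$ with $j<k$. Its fan at $v$ lies between $b_j$ and $b_{k-1}$. The labels of these edges belong to different strands of the crossing $\pi(v)$, so the fan covers one quadrant or three. If it covered three, it would contain an interior edge labelled $e_k$, contrary to Lemma 3(i).

So the fan covers one quadrant, and the shrinking loop eventually lies in that quadrant, close to the crossing. Near the crossing, the rest of the curve consists only of $e_{j-1}$ and $e_k$, which do not enter the quadrant. The loop therefore bounds an empty monogon. For $i=r$, the small simple loop is the whole remaining curve.

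This proves (c) for the decomposition in (a). Applying it to a minimum $H$ proves it for (b). ∎
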